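\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Qnn}{\mathbb Q_{\geq0}}

\title{A short proof of componentwise rigidity for holomorphic isometric maps with negative conformal factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao recently proved the componentwise rigidity conjecture of Cheng--Hao--Yuan--Zhang for local holomorphic isometric maps between bounded symmetric domains with conformal factors of both signs. We give a short, elementary proof of the full theorem. Restricting the polarized metric identity to a pair of orthogonal disks reduces the problem to a compactness lemma for functions of one variable. Algebraicity of the maps, algebraic covers and irreducibility theorems are not needed.
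\end{abstract}

\section{Introduction}\label{sec:intro}

Calabi \cite{Ca} showed that local holomorphic isometries into complex space forms are rigid and can be continued analytically. Following questions of Clozel--Ullmo \cite{CU}, Mok \cite{Mok2012} proved that a germ of a holomorphic isometry between bounded symmetric domains extends to a proper embedding, and that it is totally geodesic if the source is irreducible of rank at least two. For a ball source, total geodesy can fail \cite{Mok2016}.

When the target is a product, one can still ask whether each component is by itself an isometry up to a constant. For the source $\B^n$, $n\geq2$, and positive conformal factors, this was proved for products of balls in \cite{YZ} and for products of balls and Lie balls in \cite{Xiao2022}. Arbitrary targets were treated independently by Yuan--Zhang \cite{YZ2026} and by Xiao, in an earlier version of \cite{Xiao}. Huang--Yuan \cite{HY} introduced negative conformal factors, together with a noncancellation condition, in the setting of compact type. Cheng--Hao--Yuan--Zhang \cite{CHYZ} settled the signed problem for products of balls and asked about the general case.

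We state their question in the form given in \cite{Xiao}. Every bounded symmetric domain is taken in its Harish-Chandra realization. If $E$ is irreducible, $g_E$ denotes the invariant K\"ahler--Einstein metric for which minimal disks have Gaussian curvature $-2$, and $\omega_E$ denotes its K\"ahler form. We write $\operatorname{span}_{\Qnn}$ for the set of linear combinations with nonnegative rational coefficients; it is $\{0\}$ for the empty family.

\begin{conjecture}[{\cite[Problem~5.1]{CHYZ}}]\label{conj}
Let $D$, $\Omega_1,\dots,\Omega_m$, $\Lambda_1,\dots,\Lambda_v$ be irreducible bounded symmetric domains, with $n=\dim D\geq2$, $m\geq1$ and $v\geq0$. Let $F_i:V\to\Omega_i$ and $G_j:V\to\Lambda_j$ be nonconstant holomorphic maps on a nonempty connected open set $V\subseteq D$. Assume that
\begin{equation}\label{eq:metric}
g_D=\sum_{i=1}^m\lambda_iF_i^*g_{\Omega_i}-\sum_{j=1}^v\mu_jG_j^*g_{\Lambda_j}\quad\text{on }V,
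\end{equation}
where the constants $\lambda_i,\mu_j>0$ satisfy
\begin{equation}\label{eq:nc}
\operatorname{span}_{\Qnn}\{\lambda_1,\dots,\lambda_m\}\cap\operatorname{span}_{\Qnn}\{\mu_1,\dots,\mu_v\}=\{0\}.
\end{equation}
Then the maps extend to proper holomorphic embeddings $F_i:D\to\Omega_i$ and $G_j:D\to\Lambda_j$, and there are positive integers $k_i,\ell_j$ with
\begin{equation}\label{eq:conclusion}
F_i^*g_{\Omega_i}=k_ig_D,\qquad G_j^*g_{\Lambda_j}=\ell_jg_D,\qquad
\sum_{i=1}^m\lambda_ik_i-\sum_{j=1}^v\mu_j\ell_j=1.
\end{equation}
\end{conjecture}

Neither \eqref{eq:nc} nor the assumption $n\geq2$ can be dropped; see \cite[Remark~1.3]{Xiao}. The aim of this paper is a new proof of the following result.

\begin{theorem}[{Xiao \cite[Theorem~1.4]{Xiao}}]\label{thm:main}
Conjecture~\ref{conj} is true.
\end{theorem}

The proof in \cite{Xiao} is global. It first shows that the maps are algebraic and lifts the polarized identity to a product of finite covers. It then proves that the zero set of the generic norm of $D$ stays irreducible on this product. That step uses resolution of singularities, the Segre geometry of the compact dual, normality of Schubert varieties, and the theorems of Fulton--Lazarsfeld and Kleiman. Rosenlicht's theorem on units and Mok's extension theorem finish the argument. The proof in \cite{YZ2026}, for a ball source and positive factors, follows the same plan with Bertini's theorem.

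Our proof works at a single point, and uses the set where the polarized generic norm equals $1$ instead of the set where it vanishes. If $u$ is tangent to a minimal disk through the origin and $\xi\perp u$, then the polarized generic norm of $D$ is identically $1$ on $\C u\times\C\xi$. On this set the source term drops out of the polarized identity, and a compactness argument (Lemma~\ref{lem:key}) shows that every remaining term vanishes separately. Hence $u$ and $\xi$ are orthogonal for each of the pulled-back metrics. This forces each of them to be conformal to $g_D$, and conformal K\"ahler metrics in dimension at least two are proportional. Sources of all ranks are handled together.

Several ingredients come from earlier work. Polarization and the continuation argument of Lemma~\ref{lem:extension} go back to Calabi \cite{Ca}, and that lemma is a special case of Mok's extension theorem \cite{Mok2012}. Functions of finite rank were studied by Umehara \cite{Um}. Applying \eqref{eq:nc} to orders of vanishing is an idea from \cite{HY}, also used in \cite{Xiao}. Lemma~\ref{lem:key} is a relative of Rosenlicht's theorem \cite{Ro}, and statements close to it are proved by algebraic methods in \cite[Theorem~2.2]{LM}, \cite[\S2.4]{Xiao} and \cite[\S2.2]{YZ2026}. Testing a second metric on vectors tangent to minimal disks is familiar from Mok's Hermitian metric rigidity \cite{Mok1989}. To our knowledge, the restriction to orthogonal disks and the compactness proof of Lemma~\ref{lem:key} are new.

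In \S\ref{sec:prelim} we recall the generic norm and prove the one-variable lemma. In \S\ref{sec:isometry} we show that each component is an isometry up to an integer factor. In \S\ref{sec:proof} we extend the components and complete the proof.

\section{Preliminaries and a lemma in one variable}\label{sec:prelim}

List the maps $F_1,\dots,F_m,G_1,\dots,G_v$ as $H_a:V\to E_a$, $1\leq a\leq q$, and put
$$(c_1,\dots,c_q)=(\lambda_1,\dots,\lambda_m,-\mu_1,\dots,-\mu_v).$$
Then \eqref{eq:metric} reads $g_D=\sum_ac_aH_a^*g_{E_a}$. Since the $\lambda_i$ and $\mu_j$ are positive, \eqref{eq:nc} gives
\begin{equation}\label{eq:nc2}
\sum_{a=1}^qc_an_a\neq0\quad\text{for all nonnegative integers $n_1,\dots,n_q$, not all zero.}
\end{equation}

\subsection{The generic norm}\label{subsec:norm}

Let $E\subseteq\C^d$ be an irreducible bounded symmetric domain of rank $r$. Choose linear coordinates in which $g_E$ at the origin is the standard Hermitian product $\langle\cdot,\cdot\rangle$. Let $K$ be the identity component of the group of automorphisms of $E$ fixing $0$. Let $\rho_E(Z,W)$ be the generic norm, a $K$-invariant polynomial in $Z$ and $\overline W$. We use the following classical facts; see \cite{Loos,FK} and \cite[\S2.1]{CM}.

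\begin{itemize}
\item[(a)] $E$ is convex and circular, and its automorphisms act transitively and preserve $g_E$. The group $K$ acts on $\C^d$ unitarily and irreducibly.
\item[(b)] $\rho_E(Z,Z)$ is positive on $E$ and zero on $\partial E$, and $\omega_E=-\ii\,\partial\bar\partial\log\rho_E(Z,Z)$. The Bergman kernel of $E$ is $C_E\,\rho_E(Z,W)^{-\gamma_E}$, where $C_E>0$ and $\gamma_E$ is a positive integer. In particular, $\rho_E$ has no zeros on $E\times E$.
\item[(c)] There are vector-valued homogeneous polynomials $\Phi_l$ of degree $l$ such that
\begin{equation}\label{eq:expansion}
\rho_E(Z,W)=1-\langle Z,W\rangle+\sum_{l=2}^r(-1)^l\langle\Phi_l(Z),\Phi_l(W)\rangle.
\end{equation}
(This is the Faraut--Kor\'anyi expansion \cite{FK} of $\rho_E^{-\nu}$ at $\nu=-1$.)
\item[(d)] There is a unit vector $e$, tangent to a minimal disk, with $\rho_E(se,se)=1-|s|^2$ for $s\in\C$.
\end{itemize}

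We call the elements of the orbit $Ke$ \emph{minimal vectors}. They form a connected set, and by (a) they span $\C^d$. If $u$ is minimal, then $\rho_E(su,su)=1-|s|^2$. Comparing powers of $|s|^2$ with \eqref{eq:expansion} gives $\Phi_l(u)=0$ for all $l\geq2$. Therefore
\begin{equation}\label{eq:minimal}
\rho_E(su,W)=1-s\langle u,W\rangle\qquad\text{for $u$ minimal, } s\in\C,\ W\in\C^d.
\end{equation}
For a matrix ball this is the identity $\det(I-suW^*)=1-s\operatorname{tr}(uW^*)$ for matrices $u$ of rank one.

\subsection{The polarized identity}\label{subsec:polarized}

Let $p\in V$ be any point. After composing with automorphisms of $D$ and of the $E_a$, we may assume that $p=0$ and $H_a(0)=0$ for all $a$. We call this \emph{normalizing at $p$}. Put
$$R_a(z,w):=\rho_{E_a}(H_a(z),H_a(w)).$$
This function is holomorphic in $(z,\overline w)$, and $R_a(z,0)=R_a(0,w)=1$ by \eqref{eq:expansion}. All logarithms below are the branches vanishing at the origin.

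Suppose that $\varphi(z,w)$ is holomorphic in $(z,\overline w)$ near $(0,0)$. The power series of $\varphi$ shows that
\begin{equation}\label{eq:unique}
\varphi(z,0)=\varphi(0,w)=0\ \text{ and }\ \partial\bar\partial\bigl(\varphi(z,z)\bigr)=0\quad\Longrightarrow\quad\varphi\equiv0.
\end{equation}
By (b) and \eqref{eq:metric}, this applies to the difference of the two sides of the following identity, which therefore holds near $(0,0)$:
\begin{equation}\label{eq:polarized}
\log\rho_D(z,w)=\sum_{a=1}^qc_a\log R_a(z,w).
\end{equation}

\subsection{Functions of finite rank}\label{subsec:rank}

A holomorphic germ $r(s,t)$ at $(0,0)\in\C^2$ has \emph{finite rank} if it is a finite sum of products $f(s)g(t)$ of holomorphic germs. Since $\rho_{E_a}$ is a polynomial, $R_a(su,\overline t\xi)$ has finite rank for any $u,\xi\in\C^n$. The next lemma is the only place where noncancellation is used.

\begin{lemma}\label{lem:key}
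Let $c_1,\dots,c_q$ satisfy \eqref{eq:nc2}. Let $r_1,\dots,r_q$ be germs of finite rank with $r_a(s,0)=r_a(0,t)=1$ and $\sum_ac_a\log r_a\equiv0$. Then $r_a\equiv1$ for every $a$.
\end{lemma}

\begin{proof}
Choose a small disk $U\subseteq\C$ centered at $0$ and finite-dimensional spaces $L_a$ of holomorphic functions on $U$ such that $r_a(s,\cdot)\in L_a$ for all $s\in U$. Fix a norm on each $L_a$. For $f=(f_1,\dots,f_q)\in L:=L_1\times\dots\times L_q$, put
$$\Psi(f):=\sum_{a=1}^qc_af_a'\prod_{b\neq a}f_b.$$
The map $\Psi$ is multilinear. Hence
$$X:=\{f\in L:\ \Psi(f)=0,\ f_1(0)=\dots=f_q(0)=1\}$$
is a closed algebraic subset of the finite-dimensional space $L$. Differentiating $\sum_ac_a\log r_a=0$ in $t$ shows that the continuous map $s\mapsto(r_1(s,\cdot),\dots,r_q(s,\cdot))$ sends $U$ into $X$.

We claim that $X$ is bounded. If not, there are a sequence $f^\nu\in X$ and an index $b$ with $\|f_b^\nu\|\to\infty$. Passing to a subsequence, we may assume that $f_a^\nu/\|f_a^\nu\|$ converges to some $h_a\in L_a$ for each $a$. Each $h_a$ has norm one, so $h_a\not\equiv0$. Moreover $h_b(0)=\lim1/\|f_b^\nu\|=0$, and $\Psi(h_1,\dots,h_q)=0$ by multilinearity. Dividing by $h_1\cdots h_q$ and taking the residue at $0$, we obtain
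$$\sum_{a=1}^qc_a\ord_0h_a=0,\qquad\text{with }\ \ord_0h_b\geq1.$$
This contradicts \eqref{eq:nc2} and proves the claim.

So $X$ is a compact algebraic subset of a complex vector space. Such a set is finite, because by the maximum principle every coordinate is constant on each of its irreducible components. The map $U\to X$ above is therefore constant, and $r_a(s,t)=r_a(0,t)=1$.
\end{proof}

\section{The components are isometric up to integer factors}\label{sec:isometry}

\begin{proposition}\label{prop:conformal}
For each $a$ there is a constant $\kappa_a>0$ such that $H_a^*g_{E_a}=\kappa_ag_D$ on $V$.
\end{proposition}

\begin{proof}
Normalize at an arbitrary point $p\in V$. Let $A_a$ be the Hermitian endomorphism of $\C^n$ that represents $H_a^*g_{E_a}$ at the origin, so that $\langle A_au,\xi\rangle=\langle dH_a(0)u,dH_a(0)\xi\rangle$.

Let $u$ be a minimal vector of $D$, let $\xi\perp u$, and set $r_a(s,t):=R_a(su,\overline t\xi)$. By \eqref{eq:minimal}, $\rho_D(su,\overline t\xi)\equiv1$. Thus \eqref{eq:polarized} gives $\sum_ac_a\log r_a\equiv0$, and Lemma~\ref{lem:key} gives $r_a\equiv1$ for every $a$. By \eqref{eq:expansion}, the coefficient of $st$ in $r_a$ is $-\langle A_au,\xi\rangle$. Hence
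$$\langle A_au,\xi\rangle=0\quad\text{for every }\xi\perp u.$$
In other words, every minimal vector $u$ is an eigenvector of $A_a$. Its eigenvalue $\langle A_au,u\rangle$ is a continuous function on the connected set of minimal vectors and takes finitely many values, so it is constant. Since the minimal vectors span $\C^n$, the endomorphism $A_a$ is scalar.

As $p$ was arbitrary, $H_a^*\omega_{E_a}=\kappa_a\omega_D$ for a smooth function $\kappa_a\geq0$ on $V$. Both $H_a^*\omega_{E_a}$ and $\omega_D$ are closed, so $d\kappa_a\wedge\omega_D=0$. Because $n\geq2$, wedging with $\omega_D$ is injective on one-forms. Thus $\kappa_a$ is constant on the connected set $V$. It is nonzero because $H_a$ is nonconstant.
\end{proof}

From now on, we normalize at one fixed point of $V$.

\begin{proposition}\label{prop:integer}
Each $\kappa_a$ is a positive integer, and $R_a(z,w)=\rho_D(z,w)^{\kappa_a}$ near $(0,0)$.
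\end{proposition}

\begin{proof}
Proposition~\ref{prop:conformal} and \eqref{eq:unique} give $\log R_a=\kappa_a\log\rho_D$. For a minimal vector $u$, it follows from \eqref{eq:minimal} that
$$R_a(su,\overline tu)=(1-st)^{\kappa_a}=\sum_{l\geq0}(-1)^l\binom{\kappa_a}{l}s^lt^l.$$
The left side has finite rank, so its Taylor coefficients in $s$ span a finite-dimensional space of functions of $t$. Hence $\binom{\kappa_a}{l}=0$ for large $l$, which means that $\kappa_a$ is an integer.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to extend each component. One could quote Mok's extension theorem \cite{Mok2012}, as is done in \cite{Xiao}. The case we need has a short proof by Calabi's method, which we include.

\begin{lemma}\label{lem:extension}
Let $D$ and $E$ be irreducible bounded symmetric domains and $k$ a positive integer. Let $H:(D,0)\to(E,0)$ be a holomorphic germ with
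\begin{equation}\label{eq:kernel}
\rho_E(H(z),H(w))=\rho_D(z,w)^k.
\end{equation}
Then $H$ extends to a proper holomorphic embedding $D\to E$ with $H^*g_E=kg_D$.
\end{lemma}

\begin{proof}
For a holomorphic germ $f$ at $0$, write $[f]_l$ for its homogeneous part of degree $l$. Let $(\phi_\alpha)_{\alpha\geq1}$ be an orthonormal basis of the Bergman space of $E$ in which $\phi_1$ is a nonzero multiple of a given coordinate function. By (b) and \eqref{eq:kernel},
$$\sum_\alpha\phi_\alpha(H(z))\overline{\phi_\alpha(H(w))}=\Theta(z,w):=C_E\,\rho_D(z,w)^{-k\gamma_E},$$
with uniform convergence near $(0,0)$. The function $\Theta$ is holomorphic in $(z,\overline w)$ on all of $D\times D$.

Fix $0<\theta<1$ and $z\in\theta D$. Evaluate the last identity at $(sz,\overline tz)$ for small $s,t$ and compare the coefficients of $s^lt^l$. The function $\Theta(sz,\overline tz)$ is holomorphic on the closed unit bidisk, so Cauchy's estimate gives
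$$\bigl|[\phi_1\circ H]_l(z)\bigr|^2\leq\sum_\alpha\bigl|[\phi_\alpha\circ H]_l(z)\bigr|^2\leq\max_{\theta\overline D\times\theta\overline D}|\Theta|.$$
The bound does not depend on $l$ or $z$. By homogeneity, $[\phi_1\circ H]_l=O(\theta^l)$ uniformly on $\theta^2D$. Since $\theta$ and the coordinate function were arbitrary, the homogeneous expansion of $H$ converges locally uniformly on $D$. This extends $H$ to $D$, and \eqref{eq:kernel} holds on $D\times D$ by the identity theorem.

In particular, $\rho_E(H(z),H(z))=\rho_D(z,z)^k>0$ on $D$. So the connected set $H(D)$ does not meet $\partial E$, and hence lies in $E$. The same identity gives $H^*g_E=kg_D$, so $H$ is an immersion. It also shows that $\rho_E(H(z),H(z))\to0$ as $z\to\partial D$, so $H$ is proper. Finally, if $H(z)=H(z')$, then $\rho_D(z,w)^k=\rho_D(z',w)^k$ for all $w\in D$. By \eqref{eq:expansion}, the terms linear in $\overline w$ give $z=z'$. Thus $H$ is injective.
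\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:integer} and Lemma~\ref{lem:extension}, the germ of each $H_a$ at $0$ extends to a proper holomorphic embedding $D\to E_a$ that pulls $g_{E_a}$ back to $\kappa_ag_D$, with $\kappa_a$ a positive integer. The extension agrees with $H_a$ on $V$ because $V$ is connected. These properties are preserved when we undo the normalization. Substituting into \eqref{eq:metric} gives $\sum_ac_a\kappa_a=1$. With $(k_1,\dots,k_m,\ell_1,\dots,\ell_v):=(\kappa_1,\dots,\kappa_q)$, this is \eqref{eq:conclusion}.
\end{proof}

\begin{remark}
The assumption $n\geq2$ enters only in Proposition~\ref{prop:conformal}. When $n=1$, there is no nonzero $\xi\perp u$, the components are automatically conformal, and closedness puts no restriction on the functions $\kappa_a$. Mok's $p$-th root maps \cite{Mok2012} show that these functions can then be nonconstant.
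\end{remark}

\begin{thebibliography}{99}
\bibitem{CHYZ} Cheng, Hao, Yuan and Zhang, work on signed isometric identities for products of complex unit balls. Its results and its Problem~5.1 are quoted here from \cite[\S1]{Xiao}.
\end{thebibliography}

\end{document}
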